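\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\st}{{\ast}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\lab}{label}
\DeclareMathOperator{\Prob}{Prob}

\title[A short proof for the 2-species exclusion process]{A short proof of the
Corteel--Nunge formulas for the 2-species exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corteel and Nunge expressed the stationary distribution of the two-species
partially asymmetric simple exclusion process by means of partially signed
permutations and marked Laguerre histories. We give a short, self-contained
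proof. The operator that inserts a signed value turns out to be the commutator
of the two operators that insert an unsigned one, and this reduces the
computation to the identities $[h+1]_q=1+q[h]_q=q^h+[h]_q$.
\end{abstract}

\maketitle

\section{Introduction}

In the two-species partially asymmetric simple exclusion process (2-PASEP),
black and gray particles move on a row of $N$ sites with a bias governed by a
parameter $q$. Black particles enter on the left and leave on the right, while
the number $r$ of gray particles stays fixed. The case $r=0$ is the PASEP. Its
stationary distribution is given by the Matrix Ansatz of Derrida, Evans, Hakim
and Pasquier~\cite{DEHP}, and has been described by weighted
paths~\cite{BCEPR,JV}, by tableaux~\cite{CW} and by
permutations~\cite{Co,CW,SW}. For two species, the Ansatz is due to
Uchiyama~\cite{U}, and tableaux formulas appear in~\cite{MV,CMW}.

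Corteel and Nunge~\cite{CN} proved that the probability of a state of the
2-PASEP is proportional to a generating function of \emph{partially signed
permutations} counted by patterns, or equally of \emph{marked Laguerre
histories} counted by weight. They introduce three matrices $D$, $E$, $A$ and
check the hypotheses of Uchiyama's theorem by computing the six products $DE$,
$ED$, $DA$, $AD$, $AE$, $EA$ entry by entry. They then read matrix products as
histories, and reach permutations by extending the Fran\c con--Viennot
bijection~\cite{FV}. One more bijection gives a formula with large Laguerre
histories. Recently Corteel, Kim, Mandelshtam and Nadeau~\cite{CKMN} related
marked Laguerre histories to assembl\'ees and to the tableaux of~\cite{MV},
and explained bijectively a $q$-factorial factor found in~\cite{CN}.

Here we prove the formulas of~\cite{CN} by computing only $DE$ and $ED$, in
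one line each. The result shows that the matrix $A$ of~\cite{CN} is
$DE-ED$. The relations for the second species are then formal consequences of
the relation for the first. We count the permutations directly, by removing
the largest value, so that their formula needs no histories. The only fact we
use without proof is that a finite Markov chain with a single closed class has
a unique invariant vector up to a scalar.

Several ingredients are classical. Representing a second class particle by a
commutator goes back to Derrida, Janowsky, Lebowitz and Speer~\cite{DJLS}, and
Uchiyama does so for other matrices in~\cite[(4.1)]{U}. The telescoping sum in
Proposition~\ref{ansatz} is the usual proof of the Ansatz~\cite{DEHP,U}.
Growing a permutation by filling gaps is the idea of Fran\c con and
Viennot~\cite{FV}; for insertion operators as solutions of the Ansatz,
see~\cite{CW,Vi,CJW}. Our contribution is the observation that the sign
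statistic of~\cite{CN} is exactly a commutator, and the short proof that
results from it.

Section~\ref{defi} fixes the notation, and Section~\ref{secPASEP} contains the
Ansatz and the computation. Section~\ref{secpaths} reads off the formula for
marked Laguerre histories. Section~\ref{secperm}, which does not depend on
Section~\ref{secpaths}, proves the main theorem, on partially signed
permutations. Section~\ref{seclarge} treats large histories in the same way,
and Section~\ref{conclusion} records two by-products.

\section{Notation and definitions}
\label{defi}

We write $[h]=[h]_q=1+q+\dots+q^{h-1}$, with $[0]=0$ and $q^0=1$. Splitting off
the first or the last term of $[h+1]$ gives
\begin{equation}
\label{qint}
[h+1]-q[h]=1,\qquad [h+1]-[h]=q^h.
\end{equation}
The objects in this section are those of~\cite{CN}.

\subsection{Partially signed permutations}

A \emph{partially signed permutation} of size $n$ is a word $\sigma$ containing
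each of the values $1,\dots,n$ once, in which any value other than $1$ may be
overlined. Overlines are ignored when values are compared. Two adjacent letters
$ab$ \emph{cover} the value $k$ if $a\ge k>b$.

\begin{definition}
\label{stats}
The \emph{label} of $\sigma$ is the word of length $n-1$ that records, for
$k=2,\dots,n$ in turn,
\begin{itemize}
\item $A$ if $k$ is overlined;
\item $E$ if $k$ is not overlined and is immediately followed by a smaller
letter;
\item $D$ otherwise.
\end{itemize}
Let $c_k(\sigma)$ be the number of pairs that cover $k$ and lie entirely to its
left, plus, if $k$ is overlined, the number of all pairs that cover $k$. The
\emph{total weight} of $\sigma$ is $\tw(\sigma)=\sum_{k=1}^n c_k(\sigma)$.
\end{definition}

In the terminology of~\cite{CN}, the label is
$\operatorname{ADE}(\operatorname{GC}(\sigma))$, and the two parts of $c_k$
count the $31\text{-}2$ patterns and the $(31,\overline2)$ patterns in which
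$k$ plays the role of $2$. For example, $\sigma=4\,1\,\overline5\,\overline2\,3$
has label $ADEA$ and $(c_1,\dots,c_5)=(0,2,2,0,1)$, so $\tw(\sigma)=5$.

\subsection{Laguerre histories}

Our paths start and end at height $0$ and have no negative height. They use an
up step $\nearrow$, a down step $\searrow$, and two level steps
$\longrightarrow$ and $\dashrightarrow$. We call $\nearrow$ and
$\longrightarrow$ the \emph{$D$-steps}, and $\searrow$ and $\dashrightarrow$
the \emph{$E$-steps}.

\begin{definition}
\label{mlh}
A \emph{marked Laguerre history} $H$ is a path in which each step starting at
height $h$ has a weight, chosen in $\{0,\dots,h\}$ for a $D$-step and in
$\{0,\dots,h-1\}$ for an $E$-step. Any step after the first may be marked, which
adds $h$ to its weight. The sum of the weights is $\tw(H)$. The \emph{label} of
$H$ records the steps after the first: $A$ for a marked step, and $D$ or $E$
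for an unmarked $D$-step or $E$-step.
\end{definition}

\section{The 2-PASEP and the Matrix Ansatz}
\label{secPASEP}

We write $D$ for a black particle, $A$ for a gray particle and $E$ for a hole,
and we put $\eps(D)=1$, $\eps(A)=0$, $\eps(E)=-1$. For $N\ge1$ and
$0\le r\le N$, let $S_{N,r}$ be the set of words in $\{D,A,E\}^N$ with $r$
letters $A$.

\begin{definition}
For $0\le q\le1$, the \emph{2-PASEP} is the Markov chain on $S_{N,r}$ with the
following moves:
\begin{itemize}
\item adjacent letters $ab$ become $ba$, at rate $1$ if $\eps(a)>\eps(b)$ and
at rate $q$ if $\eps(a)<\eps(b)$;
\item at the left end, $E$ becomes $D$ at rate $1$;
\item at the right end, $D$ becomes $E$ at rate $1$.
\end{itemize}
A move of rate $\rho$ has probability $\rho/(N+1)$, and the chain stays where
it is with the remaining probability.
\end{definition}

Every state leads to $E^{N-r}A^r$ by moves of rate $1$: drive the letters $D$
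out on the right, then move the letters $E$ to the left. Hence there is a
single closed class and a unique stationary distribution, which we denote by
$\Prob$.

Matrices are indexed by the nonnegative integers. All row vectors, including
the rows of matrices, have finite support, so products are well defined and
associative. The unit row and column vectors are $\bra h$ and $\ket h$, and
$\bra{-1}=0$. Given matrices $D,A,E$, we read a word as the corresponding
product.

\begin{proposition}[after \cite{DEHP,DJLS,U}]
\label{ansatz}
Suppose that
\begin{gather}
DE-qED=D+E,\qquad DE-ED=A,\label{bulk}\\
\bra WE=\bra W,\qquad D\ket V=\ket V.\label{ends}
\end{gather}
Put $F(X)=\bra WX\ket V$ and $Z=\sum_{X\in S_{N,r}}F(X)$. If $Z\ne0$, then
$\Prob(X)=F(X)/Z$ for all $X\in S_{N,r}$.
\end{proposition}

\begin{proof}
Let $C=DE-qED=D+E$. Expanding with the first expression for $C$, and then with
the second, gives
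\[
DA-qAD=DC-CD=A,\qquad AE-qEA=CE-EC=A.
\]
Thus for all letters $a,b$ with $\eps(a)>\eps(b)$ we have
\begin{equation}
\label{exchange}
q\,ba-ab=\eps(b)\,a-\eps(a)\,b.
\end{equation}

Give each state $Y$ the mass $F(Y)$, so that a move of rate $\rho$ out of $Y$
carries the flow $\rho F(Y)$. Fix $X=X_1\cdots X_N$ and put
\[
g_i=\eps(X_i)\,F(X_1\cdots X_{i-1}X_{i+1}\cdots X_N).
\]
The net flow into $X$ due to exchanges at sites $i,i+1$ is $g_{i+1}-g_i$.
Indeed, this is~\eqref{exchange} when $\eps(X_i)>\eps(X_{i+1})$; both
quantities change sign when the two letters are swapped, and both vanish when
the letters are equal.

By~\eqref{ends}, the move $EY\to DY$ carries the flow $F(Y)$, so the left end
contributes $g_1$. Likewise the move $YD\to YE$ carries $F(Y)$, so the right end
contributes $-g_N$. The total net flow into $X$ is
\[
g_1+(g_2-g_1)+\dots+(g_N-g_{N-1})-g_N=0.
\]
Hence $F$ is invariant, and is therefore a multiple of $\Prob$.
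\end{proof}

From now on $D$, $E$ and $A$ are the matrices of~\cite{CN}, which we give by
their rows:
\begin{equation}
\label{rows}
\begin{aligned}
\bra hD&=[h+1]\,\bigl(\bra h+\bra{h+1}\bigr),\\
\bra hE&=[h]\,\bigl(\bra{h-1}+\bra h\bigr),\\
\bra hA&=q^h\,\bra h(D+E).
\end{aligned}
\end{equation}
We take $\bra W=\bra0+\bra1$ and $\ket V=\ket0$.

\begin{lem}
\label{key}
These matrices and vectors satisfy~\eqref{bulk} and~\eqref{ends}.
\end{lem}

\begin{proof}
Since $\bra{h+1}E=\bra hD$, we have
\begin{align*}
\bra hDE&=[h+1]\,\bigl(\bra hE+\bra{h+1}E\bigr)=[h+1]\,\bra h(D+E),\\
\bra hED&=[h]\,\bigl(\bra{h-1}D+\bra hD\bigr)=[h]\,\bra h(D+E).
\end{align*}
The two relations~\eqref{bulk} now follow from the two
identities~\eqref{qint}. Finally $\bra0E=0$, $\bra1E=\bra W$ and
$\bra hD\ket0=\delta_{h,0}$, which gives~\eqref{ends}.
\end{proof}

\section{Interpretation by paths}
\label{secpaths}

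The first formula needs only a comparison of~\eqref{rows} with
Definition~\ref{mlh}, as in~\cite{CN}.

\begin{thm}[{\cite[Theorem 4.2]{CN}}]
\label{thmpaths}
For $X\in S_{N,r}$,
\[
\Prob(X)=\frac1Z\sum_{\lab(H)=X}q^{\tw(H)},
\]
where $H$ runs over marked Laguerre histories, and $Z$ is the sum of
$q^{\tw(H)}$ over those with $N+1$ steps and $r$ marks.
\end{thm}

\begin{proof}
The first step is $\longrightarrow$ or $\nearrow$ and has weight $0$, which
accounts for $\bra W$. For a later step with letter $a$ from height $h$ to
height $h'$, the sum of $q^{\text{weight}}$ over all choices is
$\bra ha\ket{h'}$. So the sum in the statement is $\bra WX\ket0$. The path made
only of steps $\longrightarrow$ has weight $0$ however it is marked, so
$Z\ge1$. Apply Lemma~\ref{key} and Proposition~\ref{ansatz}.
\end{proof}

\section{Interpretation by partially signed permutations}
\label{secperm}

To count permutations by induction on their size, we keep track of the places
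where larger values will go.

\begin{definition}
A \emph{starred permutation} is obtained from a partially signed permutation by
appending a star $\st$ and putting one star in front of some of the values. Its
\emph{height} is the number of stars minus one. Its label, its numbers $c_k$
and its total weight are given by Definition~\ref{stats}, a star being a letter
larger than every value.
\end{definition}

The starred permutations of height $0$ are the words $\sigma\st$, and
$\sigma\st$ has the same label and total weight as $\sigma$.

\begin{lem}
\label{count}
For every word $X$ and every $h\ge0$, the sum of $q^{\tw(w)}$ over the starred
permutations $w$ with label $X$ and height $h$ is $\bra WX\ket h$.
\end{lem}

\begin{proof}
We use induction on the length of $X$. The starred permutations with empty
label are $1\st$ and $\st1\st$. Both have weight $0$, so they give $\bra W$.

Let $w'$ have largest value $k\ge2$. Replacing $k$ and the stars adjacent to it
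by a single star gives a starred permutation $w$ with largest value $k-1$. Let
$h$ be the height of $w$, and number its stars $0,\dots,h$ from the left. The
words $w'$ that give $w$ are obtained, once each, by replacing star number $j$
as follows and choosing whether to overline $k$:
\[
\begin{array}{l|cc|cc}
\text{replacement}& k\st&\st k\st& k&\st k\\ \hline
\text{height of }w'& h&h+1&h-1&h\\
\text{range of }j&\multicolumn{2}{c|}{0\le j\le h}
 &\multicolumn{2}{c}{0\le j\le h-1}\\
\text{letter of $k$ if not overlined}&\multicolumn{2}{c|}{D}
 &\multicolumn{2}{c}{E}
\end{array}
\]
The last two columns exclude $j=h$ because $w'$ must end with a star.

For a value $\ell<k$, one letter larger than $\ell$ has been replaced by a
nonempty block of such letters. This changes neither $c_\ell$ nor the letter
of $\ell$ in the label. As for $k$, the maximal blocks of letters $\ge k$ in
$w'$ correspond to the $h+1$ stars of $w$, and a pair covering $k$ occurs
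exactly at the right end of each block but the last. So $h$ pairs cover $k$,
and $j$ of them lie entirely to its left. Hence $\tw(w')-\tw(w)$ equals $j$ if
$k$ is not overlined, and $j+h$ if it is.

Summing $q^{\tw(w')-\tw(w)}\bra{\text{height of }w'}$ over the choices that
append $D$, $E$ or $A$ to the label therefore gives the rows $\bra hD$,
$\bra hE$ and $\bra hA$ of~\eqref{rows}, respectively. This completes the
induction.
\end{proof}

For example, the permutation of Section~\ref{defi} is built as
\[
\st1\st\ \to\ \st1\st\overline2\st\ \to\ \st1\st\overline2\,3\st\ \to\
4\,1\st\overline2\,3\st\ \to\ 4\,1\,\overline5\,\overline2\,3\st,
\]
and the weight increases by $1+1$, $2$, $0$ and $0+1$.

\begin{thm}[{\cite[Theorem 5.3]{CN}}]
\label{main}
For $X\in S_{N,r}$,
\[
\Prob(X)=\frac1Z\sum_{\lab(\sigma)=X}q^{\tw(\sigma)},
\]
where $\sigma$ runs over partially signed permutations, and $Z$ is the sum of
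$q^{\tw(\sigma)}$ over those of size $N+1$ with $r$ overlined values.
\end{thm}

\begin{proof}
By Lemma~\ref{count} with $h=0$, the sum in the statement is $\bra WX\ket0$.
The increasing permutation has weight $0$ however it is overlined, so $Z\ge1$.
Apply Lemma~\ref{key} and Proposition~\ref{ansatz}.
\end{proof}

\section{A third interpretation}
\label{seclarge}

The same argument gives the remaining formula of~\cite{CN}, with no bijection
between the two kinds of histories.

\begin{definition}
A \emph{marked large Laguerre history} is a path in which each step starting at
height $h$ has a weight chosen in $\{0,\dots,h\}$. Any step may be marked, which
adds $h+1$ to the weight of a $D$-step and $h$ to that of an $E$-step. The
total weight and the label are as in Definition~\ref{mlh}, except that the
label also records the first step.
\end{definition}

\begin{thm}[{\cite[Corollary 6.8]{CN}}]
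The formula of Theorem~\ref{thmpaths} also holds for marked large Laguerre
histories, with $Z$ summed over those with $N$ steps and $r$ marks.
\end{thm}

\begin{proof}
The histories with label $X$ are counted by $\bra0X\ket0$, where $D$ is as
before and $E$, $A$ are replaced by the matrices with rows
\[
\bra hE'=[h+1]\,\bigl(\bra{h-1}+\bra h\bigr),\qquad
\bra hA'=q^{h+1}\bra hD+q^h\bra hE'.
\]
From $[h+1]\bra{h+1}E'=[h+2]\bra hD$ we get
\begin{align*}
\bra hDE'&=[h+2]\,\bra hD+[h+1]\,\bra hE',\\
\bra hE'D&=[h+1]\,\bra hD+[h]\,\bra hE'.
\end{align*}
By~\eqref{qint}, $DE'-qE'D=D+E'$ and $DE'-E'D=A'$. Moreover $\bra0E'=\bra0$ and
$D\ket0=\ket0$. The path made only of steps $\dashrightarrow$ has weight $0$
however it is marked, so $Z\ge1$ and Proposition~\ref{ansatz} applies.
\end{proof}

\section{Conclusion}
\label{conclusion}

Write $Z_X=\sum_{\lab(\sigma)=X}q^{\tw(\sigma)}$. Lemmas~\ref{key}
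and~\ref{count} show that, for all words $X$ and $Y$,
\[
Z_{XAY}=Z_{XDEY}-Z_{XEDY}.
\]
Thus the polynomial of a state with $r$ gray particles is an alternating sum of
$2^r$ polynomials that count ordinary permutations of size $N+r+1$ by
$31\text{-}2$ patterns.

The commutator also gives the evaluation $Z_{A^r}=[1][2]\cdots[r+1]$, which is
obtained in~\cite{CN} from a continued fraction of Heine or from a separate
enumeration of paths. Indeed, \eqref{bulk} and~\eqref{ends} give
$A\ket0=(1+qE)\ket0$, while $AE=qEA+A$ gives $\bra WA^sE=[s+1]\bra WA^s$ by
induction on $s$. Therefore
\[
Z_{A^{s+1}}=\bigl(1+q[s+1]\bigr)Z_{A^s}=[s+2]\,Z_{A^s}.
\]

As in~\cite{CN}, the entry and exit rates are equal to $1$ throughout. We do
not address the question raised there of extending the permutation statistic
to other boundary rates.

\end{document}
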